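# The classification of non-hyperbolic Floer simple knots in lens spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker, Grigsby and Hedden conjectured that a Floer simple knot in a lens space is a simple knot. We prove the conjecture for all non-hyperbolic knots. The main tool is a criterion for a knot $K$ in a solid torus $V$ to be a 1-bridge braid. If $K$ is not contained in a ball and has rational genus less than $1/2$, where surfaces may have boundary on $\partial V$, then $K$ is a 0- or 1-bridge braid. The constant $1/2$ is best possible.

## 1. Introduction

A knot in a solid torus $V$ is a *0- or 1-bridge braid* if it is isotopic to the union of an arc on $\partial V$ transverse to the meridians and an arc in a meridian disk. Gabai [Ga1] showed that these include all knots, not contained in a ball, which have a nontrivial surgery to a solid torus. Berge [Be] classified the surgeries. Wu [Wu2] determined which fillings on the outer torus of a 1-bridge braid exterior give a solid torus. Such a filling turns $V$ into a lens space $L$ and the knot into a *core* of $L$, that is, the core of a Heegaard solid torus.

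Cores are the first examples of simple knots. Take meridian disks of the two Heegaard solid tori of $L$ whose boundaries meet in $p=|H_1(L)|$ points. A knot is *simple* if it is the union of an arc in each disk. Every homology class contains exactly one simple knot, the unknot representing zero. A knot $K\subset L$ is *Floer simple* if $\widehat{HFK}(L,K)$ has rank $p$. Simple knots are Floer simple, and Baker, Grigsby and Hedden [BGH, Conjecture 1.5] conjectured the converse. This is the central step in their approach, and that of Hedden [He] and Rasmussen [Ra], to the Berge conjecture.

The conjecture is known for knots which are 1-bridge with respect to the Heegaard torus [He]. By Baker's work [Ba] it is also known for knots of sufficiently small genus. See Greene, Liang and Luecke [GLL] for its present status. We settle the non-hyperbolic case.

**Theorem 1.1.** *Let $K$ be a Floer simple knot in a lens space, and suppose its exterior is not hyperbolic. Then $K$ is simple. Moreover, either $K$ lies on a Heegaard torus, or $K$ is a $(w,\pm1)$ cable of a knot on a Heegaard torus, with respect to the framing given by that torus.*

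Non-hyperbolic knots with a lens space surgery were classified in $S^3$ by Bleiler–Litherland, Wang and Wu [BL, Wa, Wu1], and in lens spaces by Baker, Doleshal and Hoffman [BDH]. Theorem 1.1 assumes neither such a surgery nor a bound on the genus. We have not been able to treat hyperbolic knots in general, so the Berge conjecture is not proved here.

Section 2 contains the criterion stated in the abstract (Theorem 2.2). It applies to all knots in solid tori, hyperbolic or not, and it replaces the planar surface in Gabai's argument by a surface of any genus. In Section 3 we find a core of $L$ which meets a Seifert surface in few points, so that the criterion can be applied in the complement of that core. Section 4 combines this with the L-space gluing theorem to prove Theorem 1.1. Examples are given in Section 5.

Manifolds are compact and oriented, and Floer homology has coefficients in $\mathbb F=\mathbb Z/2$. We write $N(Y)$ for a regular neighborhood of $Y$, $M(s)$ for Dehn filling along a slope $s$, and $\mu$ for the meridian of $K$. The Thurston norm of the class dual to $\varphi\in H^1$ is $x(\varphi)$. The manifold $S^1\times S^2$ is not counted as a lens space.

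## 2. A criterion

**Definition 2.1.** Let $K$ be a knot in a solid torus or a lens space, with exterior $X$. Put
$$\nu(K)=\inf\{\,x(\varphi)/\varphi(\mu)\ :\ \varphi\in H^1(X;\mathbb Z),\ \varphi(\mu)>0\,\}.$$
The *rational genus* of $K$ is $\nu(K)/2$.

In a lens space this is the usual rational genus. In a solid torus $V$, the surface dual to $\varphi$ will in general have boundary on $\partial V$ as well as on $\partial N(K)$.

**Theorem 2.2.** *Let $K$ be a knot in a solid torus $V$, not contained in a ball. If $\nu(K)<1$, then $K$ is a 0- or 1-bridge braid.*

We first show that $K$ is a closed braid. The next lemma is related to the sutured manifold inequalities of Scharlemann [Sch] and Taylor [Ta]. Its proof adapts to links the argument of [He, Ra] that knots of small genus are Floer simple.

**Lemma 2.3.** *A knot as in Theorem 2.2 is a closed braid.*

*Proof.* Regard $V$ as the exterior of an unknot $A\subset S^3$, and let $w$ be the linking number of $K$ and $A$. The link $K\cup A$ is not split. Let $\Pi\subset H_1(X;\mathbb R)$ be the convex hull of the Alexander gradings in which $\widehat{HFL}(K\cup A)$ is nonzero. By [OS2, Theorem 1.1],
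$$2\max_{\xi\in\Pi}h(\xi)=x(h)+|h(\mu)|+|h(\mu_A)|\qquad\text{for all }h\in H^1(X;\mathbb R).$$
Thus $\Pi$ is the Minkowski sum of the centered unit square and the convex set
$$B=\{\xi:\ |h(\xi)|\le x(h)/2\text{ for all }h\}.$$

Choose $\varphi$ with $x(\varphi)<\varphi(\mu)$. If $B$ contains a segment from $\xi$ to $\xi+\lambda\mu$, then $\lambda\varphi(\mu)\le x(\varphi)$, so $\lambda<1$. Let $a>0$ be the largest Alexander grading associated with $A$, and let $R\ne0$ be the part of $\widehat{HFL}$ in that grading. The corresponding edge of $\Pi$ has length less than $2$. Hence $R=R_0\oplus R_1$ lies in two consecutive Alexander gradings for $K$.

Consider the link Floer complex over $\mathbb F[U,U']$ in which disks miss both basepoints of $A$, and $U,U'$ record the two basepoints of $K$. Its differential preserves the grading associated with $A$. Cancel all terms with coefficient $1$. The summand in grading $a$ becomes a complex on $R\otimes\mathbb F[U,U']$.

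A term $U^iU'^j$ changes the grading associated with $K$ by $\pm(i-j)$. So the only terms involving just one variable are linear. Denote their coefficients by $\Phi:R_1\to R_0$ and $\Psi:R_0\to R_1$. The coefficient of $UU'$ in $\partial^2=0$ gives
$$\Phi\Psi=0,\qquad\Psi\Phi=0. \tag{2.1}$$

Setting one variable equal to $1$ and the other to $0$ forgets the component $K$. By [OS1, Proposition 7.1], the resulting homology is $\widehat{HFK}(A)\otimes\mathbb F^2=\mathbb F^2$. It lies in grading $w/2$ for one choice of variable and in grading $-w/2$ for the other. Since $a>0$, at least one of $(R,\Phi)$ and $(R,\Psi)$ is acyclic.

Say $\Psi$ is an isomorphism. Then $\Phi=0$ by (2.1), so $R$ is the homology of $(R,\Phi)$. Being nonzero, it has rank $2$. Martin [Ma, Proposition 1] showed that, for a non-split link $K\cup A$ with $A$ unknotted, rank $2$ in the top grading associated with $A$ implies that $K$ is a closed braid with axis $A$. ∎

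*Proof of Theorem 2.2.* By Lemma 2.3, $X$ is fibered by meridian disks with $w\ge1$ holes. Choose $\varphi$ with $x(\varphi)<N=\varphi(\mu)$. Let $Q$ be an incompressible norm minimizing surface dual to $\varphi$, without closed components, whose boundary is coherently oriented on each torus of $\partial X$. It has no disk components, so $-\chi(Q)=x(\varphi)<N$.

The curves of $\partial Q$ are not meridians, since $\varphi$ takes the values $N$ and $wN$ on the meridians of $K$ and $V$. By the theorem of Roussarie and Thurston [Ro, Th], we may assume that $\partial Q$ is transverse to the fibers and that all tangencies of $Q$ with the fibers are saddles, lying in different fibers. There are $-\chi(Q)$ saddles.

A regular fiber meets $Q$ in $N$ arcs from each hole to $\partial V$, because $\partial Q$ is coherently oriented. It contains no circle of intersection. Indeed, the arcs prevent such a circle from surrounding a hole. It would therefore bound a disk in the fiber, hence a disk in $Q$, and the latter would contain a center tangency.

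It follows that no separatrix is a loop. Each saddle has two separatrices ending on $\partial N(K)$ and two ending on $\partial V$. Mark the endpoints which lie on $\partial N(K)$. There are fewer than $2N$ marked points.

Fix a regular fiber $D$. The $N$ arcs issuing from a hole cut $D$ into sectors. By an outermost argument, there is a hole $z$ such that all other holes lie in a single sector of $z$. The circle $\partial z$ cuts $\partial Q\cap\partial N(K)$ into $N$ arcs, each running once around $K$. One of these arcs, $\sigma$, contains at most one marked point.

Let $Z_0\subset Q$ be the closure of the union of the leaves which start on $\sigma$. If $\sigma$ contains a marked point, then $Z_0$ contains the separatrix from that point to a saddle. In this case $\partial Z_0$ contains the two separatrices from the saddle to $\partial V$. These form an arc $\gamma$ properly embedded in a meridian disk. The fourth separatrix does not start on $\sigma$.

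The leaves starting at the two ends of $\sigma$ both issue from $z$. If they are different, they cobound a region $Z_1\subset D$ containing no hole. All other arcs of $Z_0\cap D$ issue from other holes, so they miss $Z_1$. If the two leaves coincide, put $Z_1=\emptyset$.

Now $Z_0\cup Z_1$ is an embedded annulus in $X$. One of its boundary curves is a longitude of $K$. The other either lies on $\partial V$, or is the union of $\gamma$ and an arc on $\partial V$. The part on $\partial V$ is monotone except for the level arc $Z_1\cap\partial V$, which can be tilted. Thus $K$ is isotopic to a 0- or 1-bridge braid. ∎

## 3. Cores of lens spaces

In this section $K$ is a knot in a lens space $L$, with irreducible exterior $M$. Let $F\subset M$ be a norm minimizing rational Seifert surface, without closed components and with coherently oriented boundary. If $\partial F$ meets $\mu$ in $N$ points, then $\nu(K)=\chi_-(F)/N$.

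**Proposition 3.1.** *Suppose $\nu(K)<1$ and $K$ is not isotopic into a Heegaard torus. Then there is a core of $L$, disjoint from $K$, which meets $F$ in at most $N/2$ points, all of the same sign.*

We need some terminology. Let $\Sigma$ be a Heegaard torus bounding a solid torus $V_1$, and let $\kappa$ be an arc properly embedded in $V_1$. Consider a disk $g$ in $L-\operatorname{Int}N(\kappa)$ with the following properties.

- Its boundary consists alternately of *edges* on $\Sigma$ and *corners*, which are spanning arcs of the annulus around $\kappa$.
- All corners run along $\kappa$ in the same direction.
- A collar of $\partial g$ lies in $V_1$.

We call $g$ a *coherent disk*. Its interior may meet $\Sigma$ in circles.

The midpoints of the corners lie on the boundary of one meridian disk of $N(\kappa)$. A *chord curve* of $g$ is the union of an arc in $g$ joining two of these midpoints and an arc in that meridian disk. The first arc may be taken in the collar of $\partial g$. So the isotopy classes in $L$ of the chord curves depend only on the collar.

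**Lemma 3.2.** *If a coherent disk has $c\ge2$ corners, then one of its chord curves is a core of $L$.*

*Proof.* Let $G\subset\Sigma$ be the union of the edges of $g$ and the two end disks of $N(\kappa)$. It is connected. Among coherent disks with the given collar, choose $g$ to meet $\Sigma$ in the fewest circles. By a disk swap, none of these circles bounds a disk in $\Sigma-G$.

CASE 1: *There is a circle of intersection.* Compress $\Sigma$ along an innermost disk of $g$. One component of the result is a sphere containing $G$. Since $G$ is connected, disk swaps remove all circles of intersection of $g$ with this sphere.

Take a disk in the sphere containing $G$, thicken it on the side away from $\kappa$, and add $N(\kappa)$. This gives a solid torus $W$, and $W\cup N(g)$ is a punctured lens space with fundamental group of order $c$. Since $L$ is irreducible, $W$ is a Heegaard solid torus. A chord curve running parallel to a single edge is isotopic to a longitude of $W$, so it is a core.

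CASE 2: *There is no circle of intersection.* Then $g$ is properly embedded in the irreducible manifold $H=V_1-\operatorname{Int}N(\kappa)$.

We first show that $\kappa$ is trivial. Attaching a 2-handle to $H$ along the meridian of $\kappa$ gives $V_1$, and both manifolds have compressible boundary. By the Handle Addition Lemma [CG], $\partial H$ compresses in the complement of that meridian. So $\kappa$ lies in a ball meeting $\Sigma$ in a disk, and $H$ is the boundary connected sum of a solid torus and a knot exterior. If that knot were nontrivial, the boundary of every disk in $H$ would have algebraic intersection zero with the meridian of $\kappa$. This is false for $g$. Hence $\kappa$ has a bridge disk $\Delta$.

We may assume that $\Delta$ misses the corners of $g$ and meets $g$ only in arcs. We use induction on the pair $(c,|g\cap\Delta|)$.

If $g\cap\Delta\ne\emptyset$, boundary compress $g$ along an outermost disk of $\Delta$ away from $N(\kappa)$. Both resulting disks meet $\Delta$ in fewer arcs. If $g\cap\Delta=\emptyset$, use instead the union of $\Delta$ and the rectangle on $\partial N(\kappa)$ between $\Delta$ and the nearest corner. This boundary compression splits off a disk with one corner.

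In either case we obtain disks $g_1,g_2$ with $c$ corners in all, and their chord curves are isotopic to chord curves of $g$. If either has at least two corners, induction applies.

Otherwise $g_1$ and $g_2$ are bridge disks, and $g$ is their band sum along an arc $\delta\subset\Sigma$. Extend $g_1\cup g_2$ across $N(\kappa)$ to a disk $E$ properly embedded in $V_1$. The two corners run in the same direction, so $g_1$ and $g_2$ induce opposite orientations on $E$. Therefore $\delta$ leaves $E$ on one side and returns on the other. The chord curve is isotopic to the union of $\delta$ and an arc of $\partial E$. It is a longitude of $V_1$, and hence a core. ∎

*Proof of Proposition 3.1.* We use Gabai's thin position lemma [Ga2, Lemma 4.4], in its form for Heegaard surfaces [Ri]; see also [Ba]. It gives a Heegaard torus $\Sigma$ meeting $K$ in $t\ge2$ points, such that each meridian of $\Sigma\cap\partial M$ meets $\partial F$ in $N$ points and no arc of $F\cap\Sigma$ is boundary parallel in $F$.

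There are $e=Nt/2$ arcs. They cut $F$ into faces; circles of intersection are ignored. Label the points of $K\cap\Sigma$ by $\mathbb Z/t$, in order along $K$. Give the label $i$ to each segment of $\partial F$ running from a point $i$ to a point $i+1$. Since $\partial F$ is coherently oriented, each arc joins two points at which $K$ crosses $\Sigma$ in opposite directions. In particular its labels $i,j$ are different.

The following count is a form of the Scharlemann cycle argument of [CGLS, GT], in the spirit of Klyachko [Kl]. As we traverse the boundary of a face, each arc leads from one segment to the next. Record the decrease in label as an element of $\{0,\dots,t-1\}$. The two sides of an arc with labels $i,j$ record $i-1-j$ and $j-1-i$ modulo $t$, and these two numbers add up to $t-2$.

Around a disk face, the numbers add up to a multiple of $t$. This multiple is zero only if all the segments have the same label. Thus at most $e(t-2)/t=e-N$ disk faces have more than one label. On the other hand, the Euler characteristics of the faces add up to $\chi(F)+e>e-N$. So some disk face $g$ has only one label.

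The face $g$ is a coherent disk for an arc $\kappa$ of $K-\Sigma$. It has at least two corners, because no arc is boundary parallel. By Lemma 3.2, some arc $\tau\subset F$, with both ends on one meridian of $K$, closes up to a core. Push $\tau$ to the positive side of $F$. Its ends divide that meridian into two arcs, which cross $F$ coherently, $N$ times in total. Close up $\tau$ with the arc which has fewer crossings. ∎

We shall use two known facts about Floer simple knots in lens spaces.

**(A)** A Floer simple knot which is 0- or 1-bridge with respect to a Heegaard torus is simple [He, Proposition 3.3].

**(B)** A Floer simple knot minimizes $\nu$ in its homology class. Up to an overall sign and an additive constant, its generator in the Spin$^c$ structure $\mathfrak s$ has Alexander grading $\frac12\big(d(\mathfrak s)-d(\mathfrak s+PD[K])\big)$, which depends only on $[K]$. See [NW].

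In particular, a null-homologous Floer simple knot is the unknot.

**Corollary 3.3.** *Let $J$ be a knot on a Heegaard torus of $L$ with winding numbers $k,k'\ge1$ in the two solid tori, where $kk'<p=|H_1(L)|$. Then every Floer simple knot $K$ homologous to $J$ is simple. In particular, a Floer simple knot homologous to a core is a core.*

*Proof.* Since $[K]\neq0$, the exterior of $K$ is irreducible. The exterior of $J$ is Seifert fibered over a disk with cone points of orders $k,k'$, and a regular fiber has linking number $\pm kk'/p$ with $J$. Using a horizontal surface and (B), we get
$$\nu(K)\le\nu(J)\le\max\{0,\,kk'-k-k'\}/p<1.$$

By (A) we may assume that $K$ is not isotopic into a Heegaard torus. Let $C$ be the core given by Proposition 3.1, meeting $F$ in $r\le N/2$ points. By uniqueness of the Heegaard torus [BO], $C$ is isotopic to one of the two standard cores. So the linking number $r/N$ is congruent modulo $1$ to $\pm k/p$ or $\pm k'/p$. Hence
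$$r/N\le\min\{1/2,\ \max(k,k')/p\},$$
and therefore $\nu(K)+r/N<1$.

The surface $F-\operatorname{Int}N(C)$ now shows that Theorem 2.2 applies to $K$ in the solid torus $L-\operatorname{Int}N(C)$. Thus $K$ is 0- or 1-bridge, and it is simple by (A). For a core, take $k=1$ and $0<k'<p$. ∎

## 4. The classification

Let $M$ have torus boundary and $b_1(M)=1$. Write $\mathcal L(M)$ for the interior of its set of L-space filling slopes, regarded as an open subset of the circle of real slopes. Write $\tau(M)$ for its Turaev torsion. We use the following results of Rasmussen and Rasmussen [RR] and of Hanselman, Rasmussen and Watson [HRW].

**(C)** If $M$ has two L-space filling slopes, then $\mathcal L(M)$ contains the open arc between them which misses the rational longitude. When nonempty, $\mathcal L(M)$ is an open arc missing the rational longitude. It is a component of the complement of a closed set determined by $\tau(M)$ and the map $H_1(\partial M)\to H_1(M)$. See [RR, Theorem 1.6].

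**(D)** The core of the filling $M(s)$ is Floer simple in an L-space if and only if $s\in\mathcal L(M)$. Orient such an $s$ to have positive degree, and let $S\subset H_1(M)$ be the support of $\tau(M)$. Then $S+s\subset S$. Moreover $S$ consists of one ray in each coset of $\mathbb Zs$, and the initial points of these rays are the gradings of the knot Floer generators. See [RR].

**(E)** Let $M_1,M_2$ be irreducible with incompressible torus boundary. If $M_1\cup M_2$ is an L-space, then every slope on the common boundary lies in $\mathcal L(M_1)\cup\mathcal L(M_2)$. See [HRW].

By (C), a slope other than the rational longitude belongs to $\mathcal L(M)$ as soon as L-space slopes accumulate on it from both sides. We also need one fact about Dehn filling.

**(F)** Let $X$ be irreducible, with boundary two incompressible tori. If one torus compresses in two fillings of the other at distance greater than one, then $X$ is $T^2\times I$ or a cable space [CGLS, Theorem 2.4.4].

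The first lemma will identify the companion of a Floer simple satellite knot.

**Lemma 4.1.** *Let $K\subset L$ be a Floer simple knot with $[K]\ne0$ and exterior $M$. If every slope at distance one from $\mu$ lies in $\mathcal L(M)$, then $K$ lies on a Heegaard torus.*

*Proof.* Let $\varphi\in H^1(M;\mathbb Q)$ satisfy $\varphi(\mu)=1$. The rational longitude is not at distance one from $\mu$, so $K$ has a longitude $\ell$ with $0<\varphi(\ell)<1$. Let $A(\mathfrak s)$ be the Alexander grading of the generator in $\mathfrak s$. Up to a constant, it is the value of $\varphi$ on the initial point of the corresponding ray of $S$.

By (D), $S$ is carried into itself by both $\ell$ and $\mu-\ell$. Hence
$$\varphi(\ell)-1\le A(\mathfrak s+[K])-A(\mathfrak s)\le\varphi(\ell). \tag{4.1}$$

By (B) we may compute $A$ from the simple knot homologous to $K$. Let $\alpha,\beta$ be the two meridians on the Heegaard torus. Number their intersection points $x_i$, $i\in\mathbb Z/p$, along $\alpha$. Then $x_i$ has position $iq$ along $\beta$, for some unit $q$ modulo $p$. Up to orientation, $[K]$ is represented by an arc of $\alpha$ from $x_0$ to $x_k$, closed up along $\beta$, where $0<k\le p/2$. Adding this class takes the Spin$^c$ structure of $x_i$ to that of $x_{i+k}$.

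There is a set $I$ of $k$ consecutive indices with the following property [Ra]. On arriving at $x_i$ along $\beta$, the grading $A$ changes, up to an overall sign, by $1-k/p$ if $i\in I$ and by $-k/p$ otherwise. Therefore $A(x_{i+k})-A(x_i)$ rises by one at the indices in $I-k$, falls by one at those in $I$, and is otherwise constant along $\beta$. By (4.1), rises and falls alternate. After translating the indices, we conclude that the $2k$ points
$$jq\in\mathbb Z/p,\qquad 0\le j<2k,$$
alternate around $\beta$ between those with $j<k$ and those with $j\ge k$.

Let $u$ and $v$ be the indices of the successor and the predecessor of $0$ among these points. Then $u,v\ge k$. By the three distance theorem [So], the successor of $j$ is
$$j+u\ \text{ if } j<2k-u,\qquad j-v\ \text{ if } j\ge v,\qquad j+u-v\ \text{ otherwise.}$$
Suppose $u,v>k$. The third case then applies to both $j=k-1$ and $j=k$. Alternation at $k-1$ gives $u>v$, while alternation at $k$ gives $u<v$. So $u=k$ or $v=k$.

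In either case $j$ and $j+k$ are adjacent for every $j<k$. The $k$ gaps between these pairs have the same length $k'$. There are $k$ further gaps, so $kk'<p$.

The arc of $\alpha$ from $x_0$ to $x_k$, together with the gap between $x_0$ and $x_k$, is a simple closed curve $J$ on the Heegaard torus. It is the simple knot in the class $\pm[K]$, and its winding numbers are $k$ and $k'$. By Corollary 3.3, $K$ is isotopic to $J$. ∎

For the next two lemmas, $K\subset L$ is Floer simple, its exterior $M$ is irreducible, and $T\subset M$ is an essential torus. Write $M=X\cup_TE$, where $\partial E=T$.

Call a slope $\rho$ on $\partial N(K)$ *good* if $\rho\in\mathcal L(M)$ and $X(\rho)$ is irreducible with incompressible boundary. If $X$ is not a cable space, then by (F) and [GL] all but finitely many rational slopes in $\mathcal L(M)$ are good. If $X$ is a cable space, the good slopes are those in $\mathcal L(M)$ at distance at least two from the fiber. Since $\mu\in\mathcal L(M)$, good slopes accumulate on $\mu$ from both sides. By (E),
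$$\mathcal L(X(\rho))\cup\mathcal L(E)\ \text{ contains every slope on $T$ whenever $\rho$ is good.} \tag{4.2}$$
Baker and Motegi [BM] used the gluing theorem in a similar way to study satellite L-space knots in $S^3$.

**Lemma 4.2.** *The manifold $V=X(\mu)$ is a solid torus, and the following hold.*

(1) *The core of $V$ is Floer simple in $L$.*

(2) *If $s\notin\mathcal L(E)$, then $K$ is Floer simple in $V(s')$ for all rational slopes $s'$ near $s$.*

(3) *Every longitude of $V$ lies in $\mathcal L(E)$.*

(4) *The winding number of $K$ in $V$ is nonzero.*

*Proof.* The torus $T$ compresses in $L$ but not in $E$. So $V=(S^1\times D^2)\#Z$ and $L=E(m)\#Z$, where $m$ is the compressing slope.

The rational longitude of $X(\rho)$ is either constant or a projective function of $\rho$, and it equals $m$ at $\rho=\mu$. For good $\rho$ it lies in $\mathcal L(E)$, by (4.2). Since $m$ is not the rational longitude of $E$, it follows that $m\in\mathcal L(E)$.

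Thus the core of the filling $E(m)$ is Floer simple. As $E$ is not a solid torus, $E(m)$ cannot be $S^3$. Therefore $Z=S^3$. This proves that $V$ is a solid torus, and also proves (1).

(2) Here $s\ne m$. Hence for $s'$ near $s$, the rational longitude of $X(s')$ stays outside some neighborhood of $\mu$. Choose good slopes $\rho_-,\rho_+$ in that neighborhood, on opposite sides of $\mu$. By (4.2), $s\in\mathcal L(X(\rho_\pm))$. So for $s'$ near $s$, both $\rho_-$ and $\rho_+$ are L-space slopes of $X(s')$. By (C), $\mu\in\mathcal L(X(s'))$, and (D) applies.

(3) Suppose a longitude $s$ is not in $\mathcal L(E)$. By (2), $K$ is Floer simple in $V(s)=S^3$, so it is the unknot there. In the usual coordinates for this unknot, the slope $\rho=1/j$ is good for large $j$. This holds for a cable space too, because its fiber slope is then a nonzero integer.

By (4.2), $s\in\mathcal L(X(\rho))$. Filling $X(\rho)$ along $s$ gives $S^3$. So $X(\rho)$ is the exterior of a Floer simple knot in $S^3$, and is a solid torus. This contradicts the goodness of $\rho$.

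(4) If the winding number is zero, then by (2) the knot $K$ is unknotted in $V(s')$ for all $s'$ near the rational longitude of $E$. By (F), $X$ is a cable space. But then the winding number is at least two. ∎

The core $K_1$ of $V$ is not the unknot, so $[K_1]\ne0$ by (B). By Lemmas 4.1 and 4.2, $K_1$ lies on a Heegaard torus of $L$. Let $\ell$ be the longitude of $V$ given by this torus, and let $m$ be the meridian. We denote the slope of the $(p,q)$ curve $p\ell+qm$ by $\theta=q/p$. Orient $K$ so that its winding number $w$ is positive.

**Lemma 4.3.** *$K$ is isotopic in $V$ to a $(w,\pm1)$ curve on $T$.*

*Proof.* The manifold $E$ is Seifert fibered over a disk with two cone points, and its fiber is $\ell$. We claim that some slope at distance one from $\ell$ is not in $\mathcal L(E)$.

Let $r_1,r_2\in(0,1)$ be the Seifert invariants. Reversing orientation if necessary, assume $r_1+r_2\le1$. If equality holds, the rational longitude is such a slope. Otherwise the fillings $M(-1;r_1,r_2,\varepsilon)$ have horizontal foliations for all small $\varepsilon>0$, and so are not L-spaces [JN, LS]. The slope $\varepsilon=0$ is then as claimed.

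This slope is not $m$. After choosing the sign of $m$, we may write it as $\theta=1/n$ with $n>0$. By Lemma 4.2(2), $K$ is Floer simple in $V(\theta)$ for all rational $\theta$ near $1/n$.

STEP 1: *We have $w\le n$, and $K$ has the Alexander polynomial of the $(w,1)$ curve.*

Suppose $j\theta\notin\mathbb Z$ for $0<j<w$. Let $B_\theta$ be the braid obtained by following a line of slope $\theta$ on $T$ for $w$ turns and closing it by a chord in a meridian disk. Its isotopy class is locally constant in $\theta$. For rational $\theta$, it is the simple knot in $V(\theta)$ homologous to $K$.

We compute the exponent sum $e(\theta)$ of $B_\theta$, up to a sign fixed by the orientations. The $w$ strands start at the points $j\theta$, $0\le j<w$, of the circle $\mathbb R/\mathbb Z$. Their rigid rotation by $\theta$ contributes $w(w-1)\theta$ half twists. Moving the last strand along the chord from $w\theta$ to $0$ contributes $1-\{j\theta\}-\{(w-j)\theta\}$ half twists with the strand at $j\theta$. Here braces denote the fractional part. So
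$$e(\theta)=w-1+2\sum_{j=1}^{w-1}\lfloor j\theta\rfloor. \tag{4.3}$$

The exterior of any knot of winding number $w$ in $V$ has first homology $\mathbb Z\ell\oplus\mathbb Z\mu$, with $m=w\mu$. Let $\Delta_K(\ell,\mu)$ be its Alexander polynomial, defined up to units. The torsion of a filling is the image of $\Delta_K$ divided by $1-[c]$, where $c$ is the core of the filling.

Take $\theta=q/p$ in a small interval on one side of $1/n$, with $p$ a large prime. Then $H_1(X(\theta))=\mathbb Z$, and by (B) the exteriors of $K$ and $B_\theta$ in $V(\theta)$ have the same torsion. So, up to units,
$$\Delta_K(t^{-qw},t^p)=\Delta_{B_\theta}(t^{-qw},t^p).$$
The braid $B_\theta$ is the same throughout this interval. The kernel of the substitution is generated by $p\ell+qw\mu$, whose length tends to infinity with $p$. It follows that $\Delta_K=\Delta_{B_\theta}$ up to units.

The polynomial of a closed braid and its axis is the characteristic polynomial of the reduced Burau matrix [Mo], so it determines the exponent sum. Hence $e(\theta)$ has the same value on the two sides of $1/n$. By (4.3), $w\le n$.

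Thus $1/n$ lies in the interval $I=(0,1/(w-1))$, which is understood to be $(0,\infty)$ when $w=1$. Throughout $I$, the braid $B_\theta$ is the $(w,1)$ curve $K_0$. This completes Step 1.

STEP 2: *$K$ is Floer simple in $V(\theta)$ for every rational $\theta\in I$.*

Let $X_0$ be the exterior of $K_0$. Identify slopes on $\partial N(K)$ and $\partial N(K_0)$ by their homology classes. Choose rational $\theta_0<\theta_1$ in $I$ such that $\theta$ and $1/n$ lie strictly between them.

The knot $K_0$ is simple in $V(\theta_0)$ and $V(\theta_1)$. Hence, for $\rho$ near $\mu$, both $\theta_0$ and $\theta_1$ are L-space slopes of $X_0(\rho)$. The rational longitude of $X_0(\rho)$ is near $m$. So (C) gives $(\theta_0,\theta_1)\subset\mathcal L(X_0(\rho))$.

By Step 1, $X(\rho)$ and $X_0(\rho)$ have the same torsion and the same peripheral map on homology. If $\rho$ is good, then $1/n\in\mathcal L(X(\rho))$ by (4.2). By (C), the arcs $\mathcal L(X(\rho))$ and $\mathcal L(X_0(\rho))$ are components of the same open set, and they intersect. They are therefore equal.

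Consequently every good $\rho$ near $\mu$ is an L-space slope of $X(\theta)$. Thus $\mu\in\mathcal L(X(\theta))$, as required.

STEP 3: *$K$ is isotopic to $K_0$.*

For $j\ge1$, the slope $j/(jw+1)$ lies in $I$ and has distance one from $1/w$. So $K_0$ is a core of the corresponding lens space. By Step 2 and Corollary 3.3, so is $K$. Hence all these fillings of $X$ are solid tori.

Since $T$ is not boundary parallel, (F) shows that $X$ is a cable space. Its fiber slope on $T$ is within distance one of every $j/(jw+1)$, so it is $1/w$. Since $X(\mu)$ is a solid torus, the fibration extends over $V$ with $K$ as a regular fiber. ∎

*Proof of Theorem 1.1.* Let $M$ be the exterior of $K$. If $M$ is reducible, then $K$ lies in a ball, and it is the unknot by (B).

Suppose $M$ is irreducible and contains no essential torus. By Thurston's hyperbolization theorem, $M$ is a solid torus or a Seifert space over a disk with two cone points. In the first case $K$ is a core. In the second case $\mu$ has distance one from the fiber, because $M(\mu)$ is a lens space. So $K$ is a regular fiber and lies on a vertical Heegaard torus.

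Finally, suppose $M$ contains an essential torus. By Lemmas 4.1–4.3, $K$ is a $(w,\pm1)$ curve on $\partial N(K_1)$, where $K_1$ lies on a Heegaard torus $\Sigma$. The torus $\Sigma$ meets $\partial N(K_1)$ in two curves of slope $\ell$, and $K$ crosses each of them once. The two arcs of $K-\Sigma$ lie on annuli which are parallel into $\Sigma$, one on each side. So $K$ is in 1-bridge position with respect to $\Sigma$.

In every case $K$ is simple, by (A). ∎

## 5. Examples

(1) The constant in Theorem 2.2 cannot be improved. The Whitehead pattern bounds a once punctured torus in $V$, so it has $\nu\le1$. It is not contained in a ball, and it is not a braid.

(2) Theorem 2.2 applies to hyperbolic knots. Wu's list [Wu2] shows that the exterior of the hyperbolic braid $K(7,2,4)$ has solid torus fillings along $(3,2)$, $(5,3)$ and $(8,5)$. For the last of these, a meridian disk meets $\mu$ eight times. By [Ga1] the core of the filling is a closed braid, and it meets this disk seven times. Hence $\nu\le6/8$.

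(3) The knots in Theorem 1.1 can have arbitrarily large genus. For $2\le k\le p-2$, the simple knot in $L(p,1)$ representing $k$ times a core lies on the Heegaard torus, with winding numbers $k$ and $p-k$. It has $\nu=k(p-k)/p-1$. Cables also occur; an infinite family of simple cable knots is given in [GLL].
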